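\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\svect}{\mathrm{sVec}}
\newcommand{\srep}{\mathrm{sRep}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
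\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Gal}{Gal}

\title{A short proof of the classification of\\ symmetric fusion categories over \texorpdfstring{$\Rb$}{R}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Huang, Xu and Zhang classified symmetric fusion categories over $\Rb$ in terms of semi-linear super representations of $\Zb_2$-graded finite super groups. We give a short proof of their theorem. The semi-linear monoidal automorphisms of a fiber functor form a basis of its algebra of natural endomorphisms, and the classification then follows from Wedderburn's theorem. We deduce both this basis property and the existence of a fiber functor from the nondegeneracy of one trace form. Neither Galois descent for categories nor Deligne's theorem is assumed. The argument extends to every field of characteristic zero.
\end{abstract}

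\tableofcontents

\section{Introduction}

A finite group $G$ of symmetries of a quantum system carries two extra pieces of data. One is the fermion parity, a central element $z$ with $z^2=e$. The other is a homomorphism $s\colon G\to\Zb_2$ with $s(z)=0$, which records the elements that act anti-linearly, as time reversal does. The super vector spaces on which $G$ acts in accordance with $z$ and $s$ form a symmetric fusion category $\srep_{\Cb/\Rb}(G,z,s)$ over $\Rb$. Deligne \cite{Del90,Del02} proved that every symmetric fusion category over $\Cb$ arises in this way with $s$ trivial. The real case is the main result of Huang, Xu and Zhang \cite{HXZ26}, and our purpose is to give a simpler proof of it.

\begin{mainthm}[Theorem \ref{thm_real}]\label{main_real}
For every symmetric fusion category $\CC$ over $\Rb$ there are a $\Zb_2$-graded finite super group $(G,z,s)$ and an $\Rb$-linear symmetric monoidal equivalence $\CC\simeq\srep_{\Cb/\Rb}(G,z,s)$.
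\end{mainthm}

The proof in \cite{HXZ26} starts from Deligne's theorem. It uses the Morita theory of fusion categories to establish Galois descent for the 2-category of finite semisimple categories, following \cite{EG12}. It then computes the 2-group of semi-linear autoequivalences of each complex symmetric fusion category, matches $\Zb_2$-actions with group extensions, and identifies the equivariantizations.

We construct the group directly, as the group of semi-linear monoidal automorphisms of a fiber functor $\omega\colon\CC\to\svect_\Cb$. By Wedderburn's theorem, $\CC$ is the category of modules over the algebra of natural endomorphisms of $\omega$. So it is enough to know that $\omega$ exists and that $G$ is a basis of this algebra. Both facts come from the following statement over $\Cb$.

\begin{mainthm}[Propositions \ref{prop_basis} and \ref{prop_existence}]\label{main_complex}
Every symmetric fusion category over $\Cb$ has a fiber functor to $\svect_\Cb$. For any two fiber functors $\omega,\omega'$, the monoidal isomorphisms $\omega\Rightarrow\omega'$ form a basis of the space of all natural transformations between the underlying functors to vector spaces.
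\end{mainthm}

Theorem \ref{main_complex} is a form of Deligne's theorem for fusion categories. A reader who accepts it, as \cite{HXZ26} does, needs only the one-page argument of Sections \ref{sec_complexification} and \ref{sec_classification}. However, it also has a short proof, which uses no Schur functors, ind-objects or group schemes. Because the squares of the dimensions of the simple objects have a positive sum, the algebra $\bigoplus_x F(x)\otimes F'(x)^*$ is \'etale for any two symmetric monoidal functors $F,F'$. For two fiber functors, this is the basis property. For the identity functor, it says that a category with a non-invertible simple object contains a nontrivial \'etale algebra. Passing to modules over \'etale algebras for as long as possible then leads to $\svect_\Cb$.

The ingredients have the following origins. The algebra above is the coend of Tannakian reconstruction \cite{DM82,Del90}. Its universal version is the canonical algebra of Longo and Rehren \cite{LR95}, which is known to be separable (see \cite[Lemma 3.5]{DMNO13}). Lemmas \ref{lem_criterion} and \ref{lem_modules} are versions of results of Kirillov and Ostrik \cite{KO02}, and Lemma \ref{lem_positive} is a special case of \cite[Theorem 2.3]{ENO05}. The idea of compressing a category as far as possible appears in \cite{CEO24} and \cite[Appendix B]{CSZ25}, in the study of incompressible categories. Describing a non-neutral Tannakian category by an extension of a Galois group goes back to the theory of gerbes \cite{Saa72,DM82,LR87}. Our contribution is to combine these ideas into one short argument; we have not seen this proof of the existence of fiber functors elsewhere. The other two theorems of \cite{HXZ26}, on descent for 2-categories and on groupoids with a $\Zb_2\times\mathrm{B}\Zb_2$-action, are neither used nor reproved here.

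\medskip
Section \ref{sec_preliminary} fixes the definitions and proves three lemmas on \'etale algebras. Theorem \ref{main_complex} is proved in Section \ref{sec_complex} and Theorem \ref{main_real} in Section \ref{sec_real}. The last subsection adapts the proof to any field of characteristic zero, which gives the existence part of the conjecture that closes \cite{HXZ26}.

\section{Preliminaries}\label{sec_preliminary}

\subsection{Symmetric fusion categories}

A \emph{symmetric fusion category} over a field of characteristic zero is a semisimple linear rigid symmetric monoidal category with finite-dimensional hom spaces, finitely many simple objects and simple unit $\one$. We write $c$ for the braiding and suppress associators and unitors. A \emph{symmetric functor} is a linear strong symmetric monoidal functor. A \emph{fiber functor} is a symmetric functor to $\svect_\Cb$. We use the following elementary facts; see \cite[Section 1]{DM82} and \cite{EGNO15}.
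\begin{itemize}
\item If $x\neq0$, the coevaluation makes $\one$ a direct summand of $x\otimes x^*$. Hence tensor products of nonzero objects are nonzero, and fiber functors send nonzero objects to nonzero objects.
\item A monoidal natural transformation between symmetric functors on a rigid category is invertible.
\item The categorical dimension is additive, multiplicative and preserved by symmetric functors. Moreover $\dim x^*=\dim x$, and the trace of $c_{x,x}$ is $\dim x$.
\end{itemize}

\begin{defn}[\cite{HXZ26}]
A \emph{$\Zb_2$-graded finite super group} $(G,z,s)$ consists of a finite group $G$, a central element $z$ with $z^2=e$, and a homomorphism $s\colon G\to\Zb_2=\Gal(\Cb/\Rb)$ whose kernel contains $z$. Both $z$ and $s$ may be trivial. An object of $\srep_{\Cb/\Rb}(G,z,s)$ is a finite-dimensional complex super vector space with an additive grading-preserving $G$-action, such that $g(\lambda v)=s(g)(\lambda)\,g(v)$ and $z$ acts as the parity operator. Morphisms are even $\Cb$-linear $G$-maps. The tensor product and the braiding are those of $\svect_\Cb$, with the diagonal action.
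\end{defn}

\subsection{\'Etale algebras}\label{sec_etale}

Let $\CD$ be a symmetric fusion category over $\Cb$, and let $(A,m,\eta)$ be a commutative algebra in $\CD$. Its \emph{trace} is the morphism
\[
t_A=\bigl(A\xrightarrow{1\otimes\mathrm{coev}}A\otimes A\otimes A^*\xrightarrow{m\otimes1}A\otimes A^*\xrightarrow{\mathrm{ev}\circ c}\one\bigr).
\]
It does not depend on the choice of dual, and $t_A\circ\eta=\dim A$.

\begin{defn}
We call $A$ \emph{\'etale} if the pairing $t_A\circ m$ is nondegenerate, that is, if it induces an isomorphism $A\to A^*$. We call $A$ \emph{connected} if $\Hom(\one,A)$ is one-dimensional.
\end{defn}

Symmetric functors preserve traces, so they send \'etale algebras to \'etale algebras.

\begin{lem}\label{lem_criterion}
Let $A$ be connected, and let $\pi\colon A\to\one$ be the morphism with $\pi\circ\eta=1$. If $\pi\circ m$ is nondegenerate and $\dim A\neq0$, then $A$ is \'etale.
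\end{lem}

\begin{proof}
The space $\Hom(A,\one)$ is spanned by $\pi$, so $t_A=(\dim A)\,\pi$.
\end{proof}

\begin{lem}\label{lem_modules}
Every \'etale algebra is a finite product of connected \'etale algebras. If $A$ is connected and \'etale, then the category $\CD_A$ of $A$-modules is a symmetric fusion category over $\Cb$, and each of its objects is a direct summand of a free module $A\otimes x$.
\end{lem}

\begin{proof}
Let $A$ be \'etale. Put $\beta=t_A\circ m$, and let $\gamma\colon\one\to A\otimes A$ be the copairing inverse to $\beta$. The pairing $\beta$ is symmetric, and $\beta\circ(m\otimes1)=\beta\circ(1\otimes m)$. Therefore
\[
\delta:=(m\otimes1)\circ(1\otimes\gamma)=(1\otimes m)\circ(\gamma\otimes1)\colon A\to A\otimes A,
\]
since both expressions give $m$ when the last factor is contracted with $\beta$. The two expressions show that $\delta$ is a bimodule map. Computing the trace with the dual $(A,\beta,\gamma)$, we get
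\[
\beta\circ(1\otimes\eta)=t_A=\beta\circ(m\otimes1)\circ(1\otimes\gamma)=\beta\circ\bigl(1\otimes(m\circ\gamma)\bigr).
\]
Hence $m\circ\gamma=\eta$, and so $m\circ\delta=\id_A$.

Applying $-\otimes_AM$ to $\delta$ and $m$ shows that every module $M$ is a summand of $A\otimes M$. Free modules are projective and dualizable, so all modules are. Thus $\CD_A$ is semisimple and rigid. It has finitely many simple objects, because each is a summand of $A\otimes x$ for a simple object $x$. Finally, $\End_A(A)=\Hom(\one,A)$ is commutative and semisimple, hence isomorphic to $\Cb^r$. Its primitive idempotents split $A$ into $r$ connected algebras. These are \'etale, since $\beta$ is the orthogonal sum of their trace pairings. If $r=1$, the unit of $\CD_A$ is simple.
\end{proof}

\begin{lem}\label{lem_svec}
An \'etale algebra $A$ in $\svect_\Cb$ is purely even and isomorphic to $\Cb^n$ for some $n$.
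\end{lem}

\begin{proof}
Here $t_A(a)$ is the supertrace of multiplication by $a$. Let $a$ be homogeneous and nilpotent. For each homogeneous $b$ the product $ab$ is nilpotent, so $t_A(ab)=0$. Hence $a=0$. Odd elements square to zero, so $A$ is purely even and reduced.
\end{proof}

\section{Symmetric fusion categories over \texorpdfstring{$\Cb$}{C}}\label{sec_complex}

In this section $\CB$ is a symmetric fusion category over $\Cb$, and $x_0=\one,x_1,\dots,x_r$ represent its simple objects.

\subsection{The algebra of matrix coefficients}

\begin{lem}\label{lem_positive}
We have $\sum_i(\dim x_i)^2\neq0$.
\end{lem}

\begin{proof}
Fix an object $x$, and let $N_{ij}$ be the multiplicity of $x_j$ in $(x\oplus x^*)\otimes x_i$. The integer matrix $N$ is symmetric, because $x\oplus x^*$ is self-dual. The nonzero vector $(\dim x_j)_j$ is an eigenvector of $N$ with eigenvalue $2\dim x$. So all dimensions are real, and the sum is at least $(\dim\one)^2=1$.
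\end{proof}

\begin{prop}\label{prop_coend}
Let $F,F'\colon\CB\to\CD$ be symmetric functors to a symmetric fusion category over $\Cb$. Then
\[
\CO(F,F')=\bigoplus_iF(x_i)\otimes F'(x_i)^*
\]
is an \'etale algebra in $\CD$. Morphisms $\CO(F,F')\to\one$ correspond linearly and bijectively to natural transformations $F\Rightarrow F'$, and algebra maps correspond to monoidal ones.
\end{prop}

\begin{proof}
Let $\CB\boxtimes\CB$ be the Deligne tensor product, whose simple objects are the $x_i\boxtimes x_j$, and consider its object $\Lambda=\bigoplus_ix_i\boxtimes x_i^*$. Decompose $x\in\CB$ into copies of the $x_i$, with inclusions $\iota_\alpha$ and projections $p_\alpha$, and put
\[
u_x=\sum_\alpha p_\alpha\boxtimes\iota_\alpha^*\colon x\boxtimes x^*\to\Lambda .
\]
For $f\colon x\to y$ we have
\begin{equation}\label{eq_dinatural}
u_y\circ(f\boxtimes1)=u_x\circ(1\boxtimes f^*).
\end{equation}
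Indeed, both sides equal $\sum_{\alpha,\alpha'}f_{\alpha'\alpha}\,p_\alpha\boxtimes\iota_{\alpha'}^*$, where $\alpha'$ indexes the summands of $y$ and $(f_{\alpha'\alpha})$ is the scalar matrix of $f$. The case $f=\id$ shows that $u_x$ is independent of the decomposition.

Identify $x^*\otimes y^*$ with $(x\otimes y)^*$ using the symmetry. Define a unit and a multiplication on $\Lambda$ by
\begin{equation}\label{eq_product}
\eta=u_\one,\qquad m\circ(u_x\otimes u_y)=u_{x\otimes y},
\end{equation}
where $x$ and $y$ run over the $x_i$. By \eqref{eq_dinatural}, the second formula then holds for all objects. So $m$ is associative and unital, and \eqref{eq_dinatural} with $f=c_{x,y}$ shows that it is commutative.

The summands $x_i\boxtimes x_i^*$ are pairwise non-isomorphic simple objects, so $\Lambda$ is connected. Let $\pi$ be the projection onto its unit summand. On $(x_i\boxtimes x_i^*)\otimes(x_j\boxtimes x_j^*)$ the pairing $\pi\circ m$ equals $\pi\circ u_{x_i\otimes x_j}$. This vanishes unless $x_j\simeq x_i^*$. In that case $\one$ occurs exactly once in $x_i\otimes x_j$, and the pairing is a single nonzero term $p_\alpha\boxtimes\iota_\alpha^*$. By Schur's lemma, $\pi\circ m$ is nondegenerate. Since $\dim\Lambda=\sum_i(\dim x_i)^2$, Lemmas \ref{lem_criterion} and \ref{lem_positive} show that $\Lambda$ is \'etale. So is its image $\CO(F,F')$ under the symmetric functor $x\boxtimes y\mapsto F(x)\otimes F'(y)$.

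Keep the name $u_x$ for the image of $u_x$. Given $\chi\colon\CO(F,F')\to\one$, let $\theta_x\colon F(x)\to F'(x)$ correspond to $\chi\circ u_x$ under duality. Then $\theta$ is natural by \eqref{eq_dinatural}. The map $\chi\mapsto\theta$ is bijective, because both $\chi$ and $\theta$ amount to an arbitrary family of morphisms $F(x_i)\to F'(x_i)$. By \eqref{eq_product}, $\chi$ is an algebra map if and only if $\theta_\one=\id$ and $\theta_{x\otimes y}=\theta_x\otimes\theta_y$.
\end{proof}

\subsection{Fiber functors}

For fiber functors $\omega$ and $\omega'$, let $\Nat(\omega,\omega')$ be the space of natural transformations between the underlying functors to complex vector spaces. Its elements are not required to preserve the grading.

\begin{prop}\label{prop_basis}
For any fiber functors $\omega,\omega'$ on $\CB$, the monoidal isomorphisms $\omega\Rightarrow\omega'$ form a basis of the finite-dimensional space $\Nat(\omega,\omega')$.
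\end{prop}

\begin{proof}
By Proposition \ref{prop_coend} and Lemma \ref{lem_svec}, $\CO(\omega,\omega')$ is purely even and isomorphic to $\Cb^n$. The first property says that every linear map $\omega(x_i)\to\omega'(x_i)$ is even. So $\Nat(\omega,\omega')$ is the dual space of $\CO(\omega,\omega')$, and the monoidal transformations are its characters. The characters of $\Cb^n$ form a basis of its dual.
\end{proof}

\begin{prop}\label{prop_existence}
The category $\CB$ has a fiber functor.
\end{prop}

\begin{proof}
Let $\CB'=\CB\boxtimes\svect_\Cb$, let $P$ be the direct sum of its simple objects, and choose $N$ such that $P\otimes P$ is a summand of $P^{\oplus N}$. Call a symmetric functor $F\colon\CB'\to\CD$ to a symmetric fusion category over $\Cb$ \emph{dominant} if every simple object of $\CD$ occurs in $F(P)$. The identity functor is dominant. If $F(P)$ has length $\ell$, then the length of $F(P)\otimes F(P)$ is at least $\ell^2$ and at most $N\ell$. Hence $\dim_\Cb\End(F(P))\le\ell^2\le N^2$. We may therefore choose a dominant $F\colon\CB'\to\CD$ for which $\dim_\Cb\End(F(P))$ is maximal. We will show that $\CD\simeq\svect_\Cb$.

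\medskip
\emph{Step 1. Every \'etale algebra $A$ in $\CD$ is, as an object, a sum of copies of $\one$.}
By Lemma \ref{lem_modules} we may assume that $A$ is connected, and then $A\otimes F(-)\colon\CB'\to\CD_A$ is again dominant. Write $A=\one\oplus A'$ and $Q=F(P)$. Then
\[
\End_A(A\otimes Q)\simeq\Hom(Q,A\otimes Q)\simeq\End(Q)\oplus\Hom(Q,A'\otimes Q).
\]
By maximality, $\Hom(Q,A'\otimes Q)=0$. Since $Q$ contains every simple object, this forces $A'\otimes Q=0$, and so $A'=0$.

\medskip
\emph{Step 2. Every simple object $y$ of $\CD$ is invertible.}
The object $y\otimes y^*$ is a summand of $\CO(\id_\CD,\id_\CD)$, which is \'etale by Proposition \ref{prop_coend}. By Step 1 it is a sum of copies of $\one$. The number of copies is $\dim_\Cb\End(y)=1$.

\medskip
In particular $(\dim y)^2=1$, and $c_{y,y}$ is a scalar because $y\otimes y$ is simple. Taking its trace gives $c_{y,y}=(\dim y)\,\id$.

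\medskip
\emph{Step 3. If $y$ is simple and $\dim y=1$, then $y\simeq\one$.}
Let $n$ be the order of $y$ in the finite group of simple objects, and choose an isomorphism $\varphi\colon y^{\otimes n}\to\one$. Since $c_{y,y}=\id$, all permutations act trivially on the tensor powers of $y$. Naturality of $c$ then gives $\varphi\otimes1_y=1_y\otimes\varphi$. Thus applying $\varphi$ to $n$ consecutive factors of $y^{\otimes(a+n)}$ gives the same morphism to $y^{\otimes a}$, whichever factors are used. It follows that
\[
A=\one\oplus y\oplus\dots\oplus y^{\otimes(n-1)}
\]
is a commutative algebra, whose product is concatenation, followed by $\varphi$ when the degree is at least $n$. It is connected and has dimension $n$. The pairing $\pi\circ m$ is nondegenerate, since it pairs $\one$ with $\one$, and $y^{\otimes a}$ with $y^{\otimes(n-a)}$ through $\varphi$. So $A$ is \'etale by Lemma \ref{lem_criterion}, and $n=1$ by Step 1.

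\medskip
Now let $\Pi\in\CD$ be the image of the odd line, so that $\Pi\otimes\Pi\simeq\one$ and $\dim\Pi=-1$. For every simple $y$, either $y$ or $\Pi\otimes y$ has dimension $1$. By Step 3, the simple objects of $\CD$ are exactly $\one$ and $\Pi$. So the symmetric functor $\svect_\Cb\to\CB'\to\CD$ is an equivalence, and $\CB\to\CB'\to\CD\simeq\svect_\Cb$ is a fiber functor.
\end{proof}

\section{Symmetric fusion categories over \texorpdfstring{$\Rb$}{R}}\label{sec_real}

\subsection{Complexification}\label{sec_complexification}

Let $\CC$ be a symmetric fusion category over $\Rb$, and put $\Fb=\End(\one)$. This is a commutative finite-dimensional division algebra over $\Rb$, so we may identify it with $\Rb$ or $\Cb$. The rule $\lambda\cdot f=\lambda\otimes f$ makes $\CC$ an $\Fb$-linear category, and the tensor product is $\Fb$-bilinear by naturality of the braiding. We regard $\CC$ as a symmetric fusion category over $\Fb$, and put $\Gamma=\Gal(\Cb/\Fb)\subseteq\Zb_2$.

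\begin{lem}\label{lem_complexification}
The category $\CC$ has an $\Fb$-linear fiber functor. For any two such functors $\omega,\omega'$, the monoidal isomorphisms $\omega\Rightarrow\omega'$ form a finite $\Cb$-basis of $\Nat(\omega,\omega')$.
\end{lem}

\begin{proof}
Apply $\Cb\otimes_\Fb-$ to the hom spaces of $\CC$, and let $\CB$ be the idempotent completion of the result. Semisimple $\Fb$-algebras remain semisimple over $\Cb$, and $\End_\CB(\one)=\Cb$. So $\CB$ is a symmetric fusion category over $\Cb$. Fiber functors on $\CB$ restrict to $\Fb$-linear fiber functors on $\CC$. Conversely, the latter extend to $\CB$ by $\Cb$-linearity and by taking images of idempotents. Natural transformations extend uniquely in the same way, and the extension is monoidal exactly when the original is. Now apply Propositions \ref{prop_basis} and \ref{prop_existence}.
\end{proof}

\subsection{The classification}\label{sec_classification}

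Fix an $\Fb$-linear fiber functor $\omega$ on $\CC$. Let $R$ be the algebra of natural endomorphisms of $\omega$, viewed as a functor to ungraded $\Fb$-vector spaces. It contains $\Cb$ as the subalgebra of scalar operators. For $\sigma\in\Gamma$, call an additive map $f$ \emph{$\sigma$-linear} if $f(\lambda v)=\sigma(\lambda)f(v)$ for all $\lambda\in\Cb$.

\begin{defn}
Let $G\subseteq R^\times$ be the group of grading-preserving elements $g$ that are $\sigma$-linear for some $\sigma\in\Gamma$ and satisfy
\begin{equation}\label{eq_monoidal}
g_\one(1)=1,\qquad g_{x\otimes y}(v\otimes w)=g_x(v)\otimes g_y(w)\quad\text{for }v\in\omega(x),\ w\in\omega(y).
\end{equation}
Put $s(g)=\sigma$, and let $z\in G$ be the parity operator.
\end{defn}

The map $s$ is a homomorphism. The element $z$ is $\Cb$-linear, squares to $e$, and is central because the elements of $G$ preserve the grading.

\begin{prop}\label{prop_group_algebra}
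The group $G$ is finite, and $R=\bigoplus_{g\in G}\Cb g$.
\end{prop}

\begin{proof}
We have $R=\bigoplus_{\sigma\in\Gamma}R_\sigma$, where $R_\sigma$ consists of the $\sigma$-linear elements. This is trivial if $\Fb=\Cb$. If $\Fb=\Rb$, it is the decomposition $f=\frac12(f-\mathrm{i}f\mathrm{i})+\frac12(f+\mathrm{i}f\mathrm{i})$ into linear and anti-linear parts.

Let $\omega^\sigma$ be $\omega$ if $\sigma$ is trivial, and the complex conjugate of $\omega$ otherwise. It is an $\Fb$-linear fiber functor. A $\sigma$-linear endomorphism of $\omega(x)$ is the same thing as a linear map $\omega^\sigma(x)\to\omega(x)$. So $R_\sigma=\Nat(\omega^\sigma,\omega)$, and $s^{-1}(\sigma)$ is the set of monoidal isomorphisms $\omega^\sigma\Rightarrow\omega$. By Lemma \ref{lem_complexification}, this set is a finite basis of $R_\sigma$.
\end{proof}

Thus $(G,z,s)$ is a $\Zb_2$-graded finite super group, and $G$ acts naturally on every $\omega(x)$. By \eqref{eq_monoidal}, the tensor and unit constraints of $\omega$ are $G$-equivariant. Hence $\omega$ lifts to an $\Rb$-linear symmetric functor $\Phi\colon\CC\to\srep_{\Cb/\Rb}(G,z,s)$.

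\begin{thm}\label{thm_real}
The functor $\Phi\colon\CC\to\srep_{\Cb/\Rb}(G,z,s)$ is an equivalence.
\end{thm}

\begin{proof}
In $R$ we have $g\lambda=s(g)(\lambda)\,g$. So by Proposition \ref{prop_group_algebra}, an $R$-module is the same as a complex vector space on which each $g\in G$ acts $s(g)$-linearly. The eigenspaces of $z$ give it the unique grading in which $z$ is the parity operator. Therefore $\srep_{\Cb/\Rb}(G,z,s)$ is the category of finite-dimensional $R$-modules, and $\Phi(x)$ is $\omega(x)$ with its tautological action of $R$.

Let $x_i$ represent the simple objects of $\CC$. Each $D_i=\End(x_i)$ is a division algebra, and $\omega(x_i)$ is a nonzero $D_i$-module. Since $\CC$ is semisimple, a natural endomorphism of $\omega$ amounts to an arbitrary family of $D_i$-linear endomorphisms of the $\omega(x_i)$. That is,
\[
R=\prod_i\End_{D_i}\bigl(\omega(x_i)\bigr).
\]
By Wedderburn's theorem, $R$ is semisimple, the $\omega(x_i)$ are a complete list of pairwise non-isomorphic simple $R$-modules, and the natural maps $D_i\to\End_R(\omega(x_i))$ are bijective. So $\Phi$ is fully faithful and essentially surjective.
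\end{proof}

This proves Theorem \ref{main_real}.

\subsection{Other fields of characteristic zero}

For a finite Galois extension $\Eb/\Fb$, define $\Gal(\Eb/\Fb)$-graded finite super groups and the categories $\srep_{\Eb/\Fb}(G,z,s)$ as in Section \ref{sec_preliminary}, with $\Eb/\Fb$ in place of $\Cb/\Rb$.

\begin{thm}\label{thm_general}
Let $\CC$ be a symmetric fusion category over a field of characteristic zero, and put $\Fb=\End(\one)$. There are a finite Galois extension $\Eb/\Fb$ and a $\Gal(\Eb/\Fb)$-graded finite super group $(G,z,s)$, with $s$ surjective, such that $\CC\simeq\srep_{\Eb/\Fb}(G,z,s)$.
\end{thm}

\begin{proof}
Sections \ref{sec_etale} and \ref{sec_complex} hold over an algebraic closure $\overline\Fb$. Only Lemma \ref{lem_positive} needs a comment. The dimensions are algebraic numbers by the eigenvalue equation, so the field they generate embeds in $\Cb$, and the same proof applies. Hence Lemma \ref{lem_complexification} holds with $\overline\Fb$ in place of $\Cb$.

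An $\Fb$-linear symmetric functor $\CC\to\svect_{\overline\Fb}$ is given by finitely many matrices. They describe the actions of $\Fb$-bases of the algebras $\End(x_i)$, the unit constraint, and the tensor constraints for pairs of simple objects. So the functor comes from a symmetric functor $\omega_0\colon\CC\to\svect_{\Eb_0}$, for some finite Galois extension $\Eb_0/\Fb$. For $\sigma\in\Gal(\Eb_0/\Fb)$, let $\omega_0^\sigma$ be its base change along $\sigma$. Over $\overline\Fb$ there are finitely many monoidal isomorphisms $\omega_0^\sigma\Rightarrow\omega_0$, each again given by finitely many matrices. Choose a finite Galois extension $\Eb/\Fb$ containing $\Eb_0$ and the entries of these matrices for all $\sigma$. Put $\omega=\Eb\otimes_{\Eb_0}\omega_0$.

If $\tau\in\Gal(\Eb/\Fb)$ restricts to $\sigma$, then $\omega^\tau\simeq\Eb\otimes_{\Eb_0}\omega_0^\sigma$. Since $\Nat$ commutes with extension of scalars, the monoidal isomorphisms $\omega^\tau\Rightarrow\omega$ form an $\Eb$-basis of $\Nat(\omega^\tau,\omega)$. This space is nonzero, as its component at $\one$ is arbitrary, so the basis is nonempty. Moreover, $\Eb\otimes_\Fb\Eb\simeq\prod_\tau\Eb$, so every $\Fb$-linear map between $\Eb$-vector spaces is uniquely and naturally a sum of $\tau$-linear maps. Section \ref{sec_classification} now applies with $\Eb$ in place of $\Cb$, and $s$ is surjective.
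\end{proof}

\begin{rem}
Theorem \ref{thm_general} is the first assertion of the conjecture at the end of \cite{HXZ26}. The second assertion, that $(\Eb,\Fb,G,z,s)$ is determined by $\CC$, needs a normalization of $\Eb$. Indeed, $\srep_{\Eb/\Fb}(\Gal(\Eb/\Fb),e,\id)$ is equivalent to the category of finite-dimensional $\Fb$-vector spaces for every finite Galois extension $\Eb/\Fb$.
\end{rem}

\end{document}
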